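\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\Zh}{\widehat{\mathbf Z}}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Gal}{Gal}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{Prime divisors of recurrent sequences of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linear recurrent sequence, Chebotarev density theorem, Artin's conjecture}
\subjclass{Primary 11R45; Secondary 11B37}

\begin{document}

\begin{abstract}
We show that the prime divisors of a linear recurrent integer sequence, of any order, have a natural density whenever the quotients of its characteristic roots generate a group of rank at most one. For all non-degenerate second order sequences we give a formula for the density, which contains the value found by Moree and Stevenhagen for the Lagarias sequence. For the Fibonacci recurrence with arbitrary initial values it yields the optimal lower bound $.5319\ldots$. We also estimate the number of all divisors of a non-torsion second order sequence. The proofs use the Riemann hypothesis for Dedekind zeta functions, a proof of which has recently been announced.
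\end{abstract}

\maketitle

\section{Introduction}

\noindent
We say that a positive integer \emph{divides} a sequence if it divides one of its terms. Hasse \cite{Ha} computed the density of the primes dividing $\{a^n+1\}$, and Lagarias \cite{La} found the density $2/3$ for the Lucas numbers. These are `torsion sequences', for which the Chebotarev density theorem is enough. Lagarias asked about the non-torsion sequence $3,1,4,5,9,\dots$. Using the method of Hooley \cite{Ho}, Moree and Stevenhagen \cite{MS} showed under the generalized Riemann hypothesis that its prime divisors have density
\[
\frac{1573727}{1569610}\cdot S,\qquad\text{where}\qquad S=\prod_{\ell\text{ prime}}\Bigl(1-\frac{\ell}{\ell^3-1}\Bigr).
\]

The hypothesis states that the zeros of any Dedekind zeta function in the strip $0<\Re s<1$ have real part $1/2$. OpenAI \cite{OA} announced a proof in December 2026, and Liu \cite[Theorem 1.1]{Liu} has given further proofs based on the same machinery. We quote this result, and use it only through the estimate (3.1) below. As these papers are recent preprints, the reader may prefer to regard it as a standing hypothesis in our theorems, as it is in \cite{MS}. We claim no part in its removal.

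Our aim is to pass from this single sequence to a general class. Second order sequences with rational roots were treated by Stephens \cite{St} and by Moree and Stevenhagen \cite{MS2}. For irrational roots, \cite{MS} outlines why the density is a rational multiple of $S$, but leaves the complications at the prime 2 aside and gives no general formula for the inert primes. Lenstra \cite{Le} and J\"arviniemi and Perucca \cite{JP} developed general theories for problems of Artin type. They count the primes of a number field by norm, so inert primes do not contribute. For generic recurrences of higher order, Roskam \cite{Ro2} and J\"arviniemi \cite{Ja} obtained conditional lower bounds, but not the existence of a density.

We define the \emph{rank} of a linear recurrent sequence as the rank of the multiplicative group generated by the quotients of its characteristic roots. Every second order sequence has rank at most one. So has every polynomial expression in $n$ and $2^n$, or in $n$ and the Fibonacci numbers $F_n$ and $F_{n+1}$. For $j\ge0$ we put
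\[
S_j=\prod_{\ell\text{ prime}}\Bigl(1-\frac{\ell(\ell^j-1)}{(\ell-1)(\ell^{j+2}-1)}\Bigr),
\]
so that $S_0=1$ and $S_1=S$.

\begin{claim}{Theorem 1}
Let $X$ be a linear recurrent integer sequence of rank at most one. Then the number of primes $p\le x$ dividing $X$ equals
\[
\delta(X)\li(x)+O_X\Bigl(\frac{x\log\log x}{\log^2x}\Bigr),
\]
where $\delta(X)$ is a rational linear combination of finitely many $S_j$. We have $\delta(X)>0$ unless only finitely many primes divide $X$.
\end{claim}

\noindent
By a theorem of P\'olya \cite{Po}, the exceptional case occurs only for interlaced geometric progressions. For second order sequences we determine $\delta(X)$ completely.

\begin{claim}{Theorem 2}
For every second order sequence whose root quotient is not a root of unity, the densities of the split and the inert prime divisors are given by formula~\textup{(4.4)}. For every integer sequence $X$ satisfying $x_{n+1}=x_n+x_{n-1}$ we have
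\[
\delta(X)>\frac{157}{170}\cdot S\approx .531916,
\]
and this constant is best possible.
\end{claim}

\noindent
A product of prime divisors of $X$ need not divide $X$. Our last theorem counts all divisors. It involves Euler's constant $\gamma$ and the constant
\[
B=e^{-\gamma}\prod_{\ell\text{ prime}}\Bigl(1-\frac1{(\ell-1)^2(\ell+1)}\Bigr)\approx .34537 .
\]

\begin{claim}{Theorem 3}
Let $X$ be a non-torsion second order sequence. There is a rational number $c_X>0$ such that the number of positive integers up to $x$ dividing $X$ equals
\[
\frac{x}{\log x}\exp\Bigl((c_XB+o(1))\frac{\log\log x}{\log\log\log x}\Bigr).
\]
For the Lagarias sequence we have $c_X=229/218$.
\end{claim}

\noindent
One would like to know that every linear recurrent sequence has a density of prime divisors. We do not prove this: our method does not apply to a sequence of rank two such as $\{2^n+3^n+5^n\}$. Nor do we improve on Hooley's error term.

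\section{Recurrences of rank one}

\noindent
Let $X=\{x_n\}_{n=0}^\infty$ be a non-zero integer sequence satisfying a linear recurrence over $\Q$ with non-zero characteristic roots. It has a unique representation
\[
x_n=\sum_{i=1}^kP_i(n)\alpha_i^n \tag{2.1}
\]
with distinct $\alpha_i\in\Qb^*$ and non-zero polynomials $P_i$ over $\Qb$. By uniqueness, the group $G=\Gal(\Qb/\Q)$ permutes the pairs $(P_i,\alpha_i)$.

Assume that the group $\Lambda$ generated by the $\alpha_i/\alpha_j$ has rank at most one, and let $M$ be the order of its torsion subgroup. In rank one we let $r$ be a generator of $\Lambda^M$, and in rank zero we put $r=2$. In both cases we have $(\alpha_i/\alpha_1)^M=r^{b_i}$ with $b_i\in\Z$, and there is a character $\eta\colon G\to\{\pm1\}$ with $\sigma(r)=r^{\eta(\sigma)}$. In order to treat split and inert primes together, we use the \emph{twisted action}
\[
\sigma*y=\sigma(y)^{\eta(\sigma)}
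\]
of $G$ on $\Qb^*$. It fixes $r$. We let $G$ act on $\Qb\times\Qb^*$ by $\sigma(\theta,y)=(\sigma\theta,\sigma*y)$.

For each prime $p$ we choose a place of $\Qb$ over $p$ and a Frobenius element $\sigma_p\in G$ at that place. We denote reduction by a bar. A statement holds for \emph{large} $p$ if it has finitely many exceptions, depending only on $X$. All implied constants may depend on $X$.

Put $\eta_p=\eta(\sigma_p)$, and let $T_p\subset\overline\F_p^*$ be the cyclic subgroup of order $p-\eta_p$. On $\overline\F_p\times\overline\F_p^*$, the element $\sigma_p$ induces the map $\phi(t,y)=(t^p,y^{\eta_pp})$, whose set of fixed points is $\F_p\times T_p$. For large $p$ we have $\bar r\in T_p$, and we write $i_p=[T_p:\langle\bar r\rangle]$.

\begin{claim}{2.2. Proposition}
There are an open and closed subset $U\subset G$, stable under conjugation, and a finite $G$-stable set $\Sigma\subset\Qb\times\Qb^*$ with the following property. If $p$ is large and divides $X$, then
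\[
\sigma_p\in U,\quad\text{or }\sigma_p\text{ fixes a point }(\theta,q)\in\Sigma\text{ with }\bar q\in\langle\bar r\rangle. \tag{2.3}
\]
Conversely, a large prime $p$ satisfying \textup{(2.3)} and $i_p\le p^{1/3}$ divides $X$.
\end{claim}

\begin{proof}
Put $D=\max\deg P_i$ and $e=D!$. For $0\le a<Me$ define
\[
\Phi_a(t,y)=\sum_iP_i(a+Met)\,\alpha_i^a\,y^{eb_i}\in\Qb[t,y,y^{-1}].
\]
We then have $x_{a+Mem}=\alpha_1^{Mem}\Phi_a(m,r^m)$. If some $\Phi_a$ is zero, all primes divide $X$, and we take $U=G$ and $\Sigma=\emptyset$. Otherwise, let $C\subset\Qb\times\Qb^*$ be the zero set of $\prod_a\Phi_a$. Writing $\sigma\alpha_i=\alpha_{\sigma i}$, we have $\eta(\sigma)b_i=b_{\sigma i}-b_{\sigma1}$, and therefore
\[
\sigma(\Phi_a(\theta,y))=(\sigma*y)^{-eb_{\sigma1}}\,\Phi_a(\sigma\theta,\sigma*y).
\]
It follows that $G$ permutes the irreducible components of $C$.

Call a component \emph{horizontal} if it is a line $y=q$. Let $U$ be the set of $\sigma$ that map some non-horizontal component to itself. Let $\Sigma$ consist of the points $(0,q)$ of the horizontal components, together with the points lying on more than one component. For large $p$, reduction is injective on $\Sigma$, and the reductions of two distinct components meet only in reductions of points of $\Sigma$. By Noether's theorem, these reduced components are moreover irreducible over $\overline\F_p$.

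The order of $\bar r$ is prime to $p$, so the pairs $(m,\bar r^m)$ with $m\ge0$ fill up $\F_p\times\langle\bar r\rangle$. A large prime $p$ therefore divides $X$ if and only if $\overline C$ has a point in $\F_p\times\langle\bar r\rangle$.

Suppose that such a point lies on the reduction of the component $Z$, and that $\sigma_p\notin U$. If $Z$ is not horizontal, we have $\sigma_pZ\ne Z$. The point, being fixed by $\phi$, then also lies on the reduction of $\sigma_pZ$. So whether $Z$ is horizontal or not, some point of $\Sigma$ reduces into $\F_p\times\langle\bar r\rangle$. By injectivity it is fixed by $\sigma_p$, and (2.3) holds.

Conversely, the second alternative in (2.3) directly provides a point of $\overline C$ in $\F_p\times\langle\bar r\rangle$. Suppose therefore that $\sigma_p$ fixes a non-horizontal component $Z$, with equation $f(t,y)=0$. We claim that $\bar f(t,y^n)$ is irreducible in $\overline\F_p[t,y,y^{-1}]$ for all $n$ prime to $p$.

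The union $E$ of the fields $\overline\F_p(y^{1/n})$ with $p\nmid n$ is a procyclic Galois extension of $E_0=\overline\F_p(y^e)$. Let $\xi$ be a zero of $\bar f$ as a polynomial in $t$. It is a zero of some $\bar\Phi_a$, so it has degree at most $D$ over $E_0$. Hence $E_0(\xi)\cap E=\overline\F_p(y^{e/d})$ for some $d\le D$. As $E/E_0$ is Galois, the minimal polynomial of $\xi$ over $E$ has its coefficients in this intersection. The intersection lies in $\overline\F_p(y)$ because $d$ divides $e$. Thus $\bar f$ remains irreducible over $E$, and the claim follows from Gauss's lemma.

Now take $n=i_p$. The curve $\bar f(t,y^n)=0$ is irreducible and stable under $\phi$, which is the Frobenius map of an $\F_p$-form of $\mathbf A^1\times\mathbf G_m$. The curve has degree at most $D$ in $t$ and degree $O(n)$ in $y$. Its smooth projective model therefore has genus $O(n)$, and it has $O(n)$ points with $t=\infty$ or $y\in\{0,\infty\}$. By Weil's bound, this model has $p+O(n\sqrt p)$ other rational points. For large $p$ and $n\le p^{1/3}$, we obtain a point $(t,y)\in\F_p\times T_p$ on the curve. Then $(t,y^n)$ is a point of $\overline Z$ in $\F_p\times\langle\bar r\rangle$.
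\end{proof}

\section{The density}

\noindent
In this section we prove Theorem 1. We need two known results. The first is the Chebotarev density theorem in the form that follows from the Riemann hypothesis for Dedekind zeta functions \cite[\S2.4]{Se}. Let $F/\Q$ be Galois of degree $N$, let $R$ be the product of its ramified primes, and let $\mathcal C\subset\Gal(F/\Q)$ be stable under conjugation. Then the number of unramified $p\le x$ with Frobenius in $\mathcal C$ is
\[
\frac{\#\mathcal C}{N}\li(x)+O\bigl(\#\mathcal C\cdot\sqrt x\,\log(NRx)\bigr). \tag{3.1}
\]
The second is the boundedness of the failure of Kummer theory, for which we refer to \cite{PS}. If $\gamma_1,\dots,\gamma_j$ are multiplicatively independent elements of a number field $L$, then $[L(\zeta_n,\gamma_1^{1/n},\dots,\gamma_j^{1/n}):L]\gg n^j\varphi(n)$ for all $n$.

Let $\mu$ be the Haar probability measure on $G$. For $y\in\Qb^*$, let $H_n(y)\subset G$ be the subgroup fixing all $n$-th roots of $y$ under the twisted action. Suppose that $p\nmid n$, that $y$ is a unit at the place over $p$, and that $\sigma_p*y=y$. The $n$-th roots of $y$ then have distinct reductions, so we have
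\[
\sigma_p\in H_n(y)\quad\Longleftrightarrow\quad n\mid p-\eta_p\ \text{ and }\ \bar y\in T_p^n. \tag{3.2}
\]
For $y=r$ the right hand side says that $n$ divides $i_p$.

This leads us to define $\A\subset G$ as the union of $U$ and the set of $\sigma$ that fix a point $(\theta,q)\in\Sigma$ for which the implication
\[
\sigma\in H_n(r)\ \Longrightarrow\ \sigma\in H_n(q) \tag{3.3}
\]
holds for all $n$. We will show that Theorem 1 holds with $\delta(X)=\mu(\A)$.

For $z\ge2$, let $Q=Q(z)$ be the least common multiple of the positive integers up to $z$. Define $\A_z\supset\A$ in the same way as $\A$, but requiring (3.3) only for $n\mid Q$. Let $L$ be a finite Galois extension of $\Q$ that contains $r$ and the coordinates of the points of $\Sigma$, and for which $U$ is a union of cosets of $G_L=\Gal(\Qb/L)$. Adjoining to $L$ the $Q$-th roots of $r$ and of all $q$ occurring in $\Sigma$, we obtain a Galois extension $L_z$ of $\Q$ of degree $O(Q^{\#\Sigma+2})$. It is unramified at all large $p>z$. The set $\A_z$ is the inverse image of a union of conjugacy classes of $\Gal(L_z/\Q)$.

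The following lemma is Hooley's argument \cite{Ho}, which was adapted to inert primes by Roskam \cite{Ro1}.

\begin{claim}{3.4. Lemma}
We have $\mu(\A_z\setminus\A)\ll1/z$. For $2\le z\le\log x$ we have
\[
\#\{p\le x: i_p\nmid Q\}\ll\frac{x}{z\log x}+\frac{x\log\log x}{\log^2x}.
\]
\end{claim}

\begin{proof}
For each prime $\ell$, let $n_\ell$ be the least power of $\ell$ exceeding $z$. An integer that does not divide $Q$ is divisible by some $n_\ell$, and we have $\sum_\ell n_\ell^{-2}\ll1/z$.

The subgroup $H_n(r)$ is normal in $G$. The action of $\sigma\in H_n(r)$ on the Galois extension $\Q(\zeta_n,r^{1/n})$ is determined by $\eta(\sigma)$. So the image of $H_n(r)$ in the Galois group of this field has order at most 2, and $\mu(H_n(r))\ll1/(n\varphi(n))$. As $\A_z\setminus\A$ is covered by the groups $H_{n_\ell}(r)$, the first assertion follows.

For the second, we count the $p\le x$ with $n_\ell\mid i_p$ in three ranges. For each $\ell\le\sqrt x/\log^3x$, there are $O(\li(x)/n_\ell^2+\sqrt x\log x)$ such primes by (3.1), and the sum over $\ell$ is within the stated bound.

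For $\sqrt x/\log^3x<\ell\le\sqrt x\log x$ we only use that $p\equiv\pm1\bmod\ell$. The Brun--Titchmarsh inequality gives $O(x/(\ell\log x))$ primes, and these bounds add up to $O(x\log\log x/\log^2x)$.

For larger $\ell$, the order $m$ of $\bar r$ is at most $2\sqrt x/\log x$. The prime $p$ divides the numerator of the non-zero rational number $r^m+r^{-m}-2$, which has $O(m)$ prime factors. Summing over $m$ gives $O(x/\log^2x)$ primes.
\end{proof}

By (3.2), condition (2.3) implies $\sigma_p\in\A_z$ for large $p>z$. The converse holds if $i_p$ divides $Q$, as we see by taking $n=i_p$ in (3.3). Since $\log Q\sim z$, we can take for $z$ a small constant multiple of $\log x$ such that $Q\le x^{1/6}$ and $[L_z:\Q]\ll x^{1/4}$. By Proposition 2.2, a prime $p>\sqrt x$ with $i_p\mid Q$ then divides $X$ if and only if $\sigma_p\in\A_z$. Applying (3.1) to $L_z$ and using Lemma 3.4, we obtain the asymptotic formula of Theorem 1 with $\delta(X)=\mu(\A)$.

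The same argument shows that, for $\omega=\pm1$, the prime divisors $p$ of $X$ with $\eta_p=\omega$ have density $\delta_\omega(X)=\mu(\A\cap\eta^{-1}(\omega))$.

\medskip
To evaluate these measures we introduce coordinates. Put $\zeta_n=e^{2\pi i/n}$, let $\chi\colon G\to\Zh^*$ be the cyclotomic character, and put $u=\eta\chi$. We then have $\sigma*\zeta_n=\zeta_n^{u(\sigma)}$. For $y\in\Qb^*$ we choose a compatible system of roots $y^{1/n}$. On the stabilizer of $y$ under the twisted action we define a map $\kappa_y$ with values in $\Zh$ by
\[
\sigma*y^{1/n}=\zeta_n^{\kappa_y(\sigma)}y^{1/n}.
\]
It satisfies the cocycle relation
\[
\kappa_y(\sigma\tau)=\kappa_y(\sigma)+u(\sigma)\kappa_y(\tau). \tag{3.5}
\]
Modulo $u-1$, the map $\kappa_y$ is independent of the choice of roots and additive in $y$, and we have $\kappa_{\zeta_w}\equiv(u-1)/w$. The group $H_n(y)$ is given by $u-1\equiv\kappa_y\equiv0\bmod n$. So (3.3) holds for all $n$ if and only if, for all primes $\ell$, we have
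\[
\kappa_q\in(u-1)\Z_\ell+\kappa_r\Z_\ell. \tag{3.6}
\]
We write $v$ for the $\ell$-adic valuation. The next proposition completes the proof of Theorem 1.

\begin{claim}{3.7. Proposition}
The number $\mu(\A)$ is a rational linear combination of the $S_j$ with $j\le\#\Sigma$. It is positive if infinitely many primes divide $X$.
\end{claim}

\begin{proof}
For non-empty $J\subset\Sigma$, let $A_J$ be the set of $\sigma$ that fix each $(\theta,q)\in J$ and satisfy (3.6) for all these $q$ and all $\ell$. By inclusion-exclusion, $\mu(\A)$ is an integral combination of the rational number $\mu(U)$ and the numbers $\mu(A_J\setminus U)$.

Fix $J$, and let $\Gamma$ be the group generated by $r$ and the $q$ occurring in $J$. Write $\Gamma=\langle\zeta_w\rangle\times\langle\gamma_0,\dots,\gamma_j\rangle$, with independent $\gamma_i$ and with $r\in\langle\zeta_w\rangle\gamma_0^h$ for some $h\ge1$. The conditions (3.6) say that $\kappa_y\in(u-1)\Z_\ell+\kappa_r\Z_\ell$ for all $y\in\Gamma$.

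By Kummer theory, the homomorphism $G_L\to\Zh^*\ltimes\Zh^{j+1}$ given by $(u,\kappa_{\gamma_0},\dots,\kappa_{\gamma_j})$ has open image. Choose a multiple $m$ of $wh$ such that this image contains all elements congruent to $(1,0,\dots,0)$ modulo $m$. Let $H$ be the inverse image of the group of these elements.

A coset $\sigma H$ lies either inside or outside $U$, and all its elements act on $\Sigma$ in the same way. Suppose that they fix the points of $J$. Then (3.5) shows that on $\sigma H$, the vector $(u,\kappa_{\gamma_0},\dots,\kappa_{\gamma_j})$ is uniformly distributed over a residue class modulo $m$. Its $\ell$-adic components are therefore independent, and we have
\[
\mu(A_J\cap\sigma H)=\mu(H)\prod_\ell d_\ell,
\]
with $d_\ell$ the probability of the condition at $\ell$.

For $\ell\nmid m$, the condition fails if and only if there is an $n\ge1$ such that $\ell^n$ divides $u-1$ and $\kappa_{\gamma_0}$, while $\min_{i\ge1}v(\kappa_{\gamma_i})=n-1$. This yields the Euler factor of $S_j$:
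\[
1-d_\ell=\sum_{n\ge1}\frac{\ell^{-j(n-1)}(1-\ell^{-j})}{\ell^n\varphi(\ell^n)}=\frac{\ell(\ell^j-1)}{(\ell-1)(\ell^{j+2}-1)}.
\]

For $\ell\mid m$, the vector $\xi=(u-1,\kappa_{\gamma_0},\dots,\kappa_{\gamma_j})$ is uniformly distributed over a coset of $m\Z_\ell^{j+2}$. Modulo $u-1$, each $\kappa_y$ is a linear form in $\xi$ with rational coefficients. Let $V_k\subset\Q_\ell^{j+2}$ be defined by
\[
\min(v(u-1),v(\kappa_r))=k,\qquad v(\kappa_y)\ge k\quad\text{for }y=\zeta_w,\gamma_0,\dots,\gamma_j.
\]
Outside the null set $u=1$, our condition says that $\xi$ lies in the disjoint union of the $V_k$ with $k\ge0$. The sets $V_k=\ell^kV_0\subset\ell^k\Z_\ell^{j+2}$ are compact and open, so each of them contributes a rational number to $d_\ell$. Those with $k\ge v(m)$ lie either all inside or all outside the coset, so their contributions form a geometric series. It follows that $d_\ell$ is rational, and that $\mu(A_J\cap\sigma H)$ is a rational multiple of $S_j$.

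If $U$ is non-empty, then $\mu(\A)>0$. Suppose that $U$ is empty and that infinitely many primes divide $X$. Choose a large prime divisor $p$ of $X$ that divides none of the finitely many integers $m$ above. Take $J=\{(\theta,q)\}$ as in (2.3), and $\sigma=\sigma_p$. For $\ell\mid m$, the element $\sigma_p$ satisfies (3.6) by (3.2), and $u(\sigma_p)=\eta_pp\ne1$ in $\Z_\ell$. So the coset at $\ell$ meets one of the open sets $V_k$, and $d_\ell>0$. As $S_j>0$, we find $\mu(\A)>0$.
\end{proof}

\section{Second order sequences}

\noindent
From now on $X$ is of order two, and its root quotient $r=\alpha/\tilde\alpha$ is not a root of unity. We write $x_n=A\alpha^n+\tilde A\tilde\alpha^n$ and put $q=-\tilde A/A$. A large prime $p$ divides $x_n$ if and only if $\bar q=\bar r^n$, and we have $U=\emptyset$ and $\Sigma=\{(0,q)\}$. The sequence is \emph{non-torsion} if $q$ and $r$ are multiplicatively independent.

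Let $T$ be the group of fixed points of the twisted action. It is $\Q^*$ if $r$ is rational, and the group of elements of norm 1 in $\Q(r)$ otherwise. It contains $r$ and $q$. Its torsion subgroup has order $w\in\{2,4,6\}$, and $T/\langle\zeta_w\rangle$ is free abelian of infinite rank. We can therefore choose $\gamma_1,\gamma_2\in T$ that generate a direct summand of rank two of this quotient and satisfy
\[
r=\zeta_w^s\gamma_1^h,\qquad q=\zeta_w^t\gamma_1^b\gamma_2^c\qquad(h\ge1,\ c\ge0). \tag{4.1}
\]
The torsion case is the case $c=0$. By the proof of Proposition 3.7, the split density $\delta_1$ and the inert density $\delta_{-1}$ are rational for $c=0$, and rational multiples of $S$ for $c\ne0$. We compute them by the character sum method of Lenstra, Moree and Stevenhagen \cite{LMS}.

Write $\kappa_i=\kappa_{\gamma_i}$. As the twisted action fixes $\zeta_w$, the map $\psi_i=\zeta_w^{\kappa_i}$ is a character of $G$. For $w=2$ it is the quadratic character belonging to the field $\Q(\gamma_i^{1/2}+\gamma_i^{-1/2})$. By the Kronecker--Weber theorem, we may view $\eta$, $\psi_1$ and $\psi_2$ as characters of $\Zh^*$. For $a=(a_0,a_1,a_2)\in\Z/2\Z\times(\Z/w\Z)^2$ we put $\psi_a=\eta^{a_0}\psi_1^{a_1}\psi_2^{a_2}$.

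The next lemma says that these characters account for all dependencies between our coordinates. Its proof is a twisted form of the cocycle proof of Schinzel's theorem on abelian radicals \cite{Sc}.

\begin{claim}{4.2. Lemma}
The image under $(u,\kappa_1,\kappa_2)$ of the restriction of $\mu$ to $\eta^{-1}(\omega)$ has density function
\[
\frac12\sum_a\omega^{a_0}\psi_a(\omega)\,\psi_a(u)\,\zeta_w^{-a_1\kappa_1-a_2\kappa_2}
\]
with respect to the Haar probability measure on $\Zh^*\times\Zh^2$.
\end{claim}

\begin{proof}
On $G'=\ker\chi$ we have $u=1$, and $(\kappa_1,\kappa_2)$ is a homomorphism $G'\to w\Zh^2$. We show that it is surjective. If it is not, there are a prime $\ell$ and integers $e_1,e_2$, not both divisible by $\ell$, such that $\kappa=e_1\kappa_1+e_2\kappa_2$ vanishes on $G'$ modulo $n=w\ell$. Here $\kappa$ is the cocycle belonging to $\gamma=\gamma_1^{e_1}\gamma_2^{e_2}$. Modulo $n$ it factors through the abelian group $G/G'$, so (3.5) gives
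\[
(u(\tau)-1)\kappa(\sigma)\equiv(u(\sigma)-1)\kappa(\tau)\bmod n\qquad(\sigma,\tau\in G).
\]
The $n$-th roots of unity fixed by the twisted action are the powers of $\zeta_w$, so the numbers $u(\tau)-1$ generate $w\Z/n\Z$. Taking a suitable linear combination over $\tau$, we find an integer $k$ with $w\kappa\equiv k(u-1)\bmod n$ on $G$. This means that $y=\zeta_n^{-k}(\gamma^{1/n})^w$ lies in $T$. But $y^\ell=\zeta_w^{-k}\gamma$, contrary to the choice of $\gamma_1$ and $\gamma_2$.

It follows that $\chi$ is uniformly distributed and that, given $\chi$, the pair $(\kappa_1,\kappa_2)$ is uniformly distributed over the class modulo $w$ determined by $\zeta_w^{\kappa_i}=\psi_i(\chi)$. We express these two conditions and the condition $\eta(\chi)=\omega$ by the orthogonality relations, and substitute $\chi=\omega u$.
\end{proof}

Let $W_\ell\subset\Z_\ell^*\times\Z_\ell^2$ be the set of $(u,\kappa_1,\kappa_2)$ with $u\in1+w\Z_\ell$ and
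\[
t\,\frac{u-1}{w}+b\kappa_1+c\kappa_2\ \in\ (u-1)\Z_\ell+\Bigl(s\,\frac{u-1}{w}+h\kappa_1\Bigr)\Z_\ell .
\]
This is condition (3.6). Viewing $\Z_\ell^*\times\Z_\ell^2$ as a direct factor of $\Zh^*\times\Zh^2$, with Haar measure of total mass 1, we put
\[
I_\ell(a)=\int_{W_\ell}\psi_a(u)\,\zeta_w^{-a_1\kappa_1-a_2\kappa_2}.
\]

\begin{claim}{4.3. Theorem}
For $\omega=\pm1$ we have
\[
\delta_\omega(X)=\frac12\sum_a\omega^{a_0}\psi_a(\omega)\prod_\ell I_\ell(a). \tag{4.4}
\]
For $\ell\nmid w$, put $\beta=v(\gcd(h,b,c))$ and $g=v(hc)-2\beta\le\infty$, and let
\[
f_\ell=\frac{\ell^{1-\beta-2g}}{\ell^3-1}+
\begin{cases}0&\text{if }v(h)=\beta,\\[1mm]
\dfrac{\ell^{1-\beta}(1-\ell^{-2g})}{\ell^2-1}&\text{if }v(h)>\beta.\end{cases}
\]
Then $I_\ell(a)=-f_\ell$ if $\ell$ divides the conductor of $\psi_a$, and $I_\ell(a)=1-f_\ell$ otherwise.
\end{claim}

\begin{proof}
Formula (4.4) follows by integrating the function in Lemma 4.2 over $\prod_\ell W_\ell$.

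Let $\ell\nmid w$. The complement of $W_\ell$ is given by
\[
v(b\kappa_1+c\kappa_2)<\min(v(u-1),v(h\kappa_1)).
\]
On this set we have $u\equiv1\bmod\ell$, so the integrand equals 1. The integral over the whole space is 0 if $\ell$ divides the conductor of $\psi_a$, and 1 otherwise. It remains to show that the complement has measure $f_\ell$.

If $v(h)=\beta$, we may omit the term $b\kappa_1$. For $v(\kappa_2)=n$, the condition then says that $\ell^{n+g+1}\mid\kappa_1$ and $\ell^{n+g+\beta+1}\mid u-1$. The measure is $\sum_{n\ge0}\ell^{-3n-2g-\beta-2}=f_\ell$.

If $v(h)>\beta$, the form $y=\ell^{-\beta}(b\kappa_1+c\kappa_2)$ is part of a basis $y,y'$ of the linear forms on $\Z_\ell^2$. We have $\ell^{-\beta}h\kappa_1=\lambda y+\lambda'y'$ with $\ell\mid\lambda$, and a comparison of determinants gives $v(\lambda')=g$. For $v(y)=n$, the condition says that $\ell^{n+1}\mid\lambda'y'$ and $\ell^{n+\beta+1}\mid u-1$. The measure is $\sum_{n\ge0}\ell^{-2n-\beta-1}\min(1,\ell^{g-n-1})=f_\ell$.
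\end{proof}

For the one or two primes $\ell\mid w$, the evaluation of $I_\ell(a)$ is a finite computation. Suppose $c\ne0$, and split $W_\ell$ according to the value $k$ of $\min(v(u-1),v(\kappa_r))$. Each piece is a finite union of residue classes. For $k\ge v(4w^2hc)$, the integrand equals 1 on the piece, and the next piece is obtained by multiplying $(u-1,\kappa_1,\kappa_2)$ by $\ell$. These pieces contribute a geometric series with ratio $\ell^{-3}$. For $c=0$ the integral over $\kappa_2$ splits off, and the same holds for $k\ge v(4w^2h)$ with ratio $\ell^{-2}$. We carry out such a computation in Section 6.

\section{Composite divisors}

\noindent
We now assume $c\ne0$ and prove the general part of Theorem 3. The shape of the estimate and the constant $B$ go back to Erd\H os, Pomerance and Schmutz \cite{EPS}, who studied the average of Carmichael's function. They also occur in the work of Kurlberg and Pomerance \cite{KP} on average multiplicative orders.

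A squarefree product of large primes divides $X$ if and only if the equations $\bar q=\bar r^n$ at its prime factors have a common solution $n$. We therefore group the primes according to the class of $n$ modulo $Q=Q(z)$. For $\nu\in\Z$, let $\rho(\nu,z)$ be the measure of the subset of $G$ defined by
\[
\kappa_q-\nu\kappa_r\in(u-1)\Zh+Q\Zh. \tag{5.1}
\]

\begin{claim}{5.2. Lemma}
The number $\rho(\nu,z)$ depends on $\nu$ only modulo $wc$. For $z\to\infty$ we have $\rho(\nu,z)\sim c_\nu B/\log z$, with $c_\nu$ a positive rational number.
\end{claim}

\begin{proof}
Modulo $u-1$, the left hand side of (5.1) is
\[
(t-\nu s)\frac{u-1}{w}+(b-\nu h)\kappa_1+c\kappa_2 .
\]
The substitution $\kappa_2\mapsto\kappa_2+wh\kappa_1$ preserves the distribution in Lemma 4.2. This proves the first assertion.

Let $m$ be a common multiple of $wc$ and the conductors of the $\psi_a$. The density function of $(u,\kappa_1,\kappa_2)$ on $G$ depends only on the class modulo $m$. It takes rational values, and it is positive on the class of $(1,0,0)$.

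The primes $\ell\le z$ not dividing $m$ thus contribute independent factors to $\rho(\nu,z)$. The factor at $\ell$ is the mean of $\max(|u-1|_\ell,|Q|_\ell)$ over $\Z_\ell^*$, which equals
\[
1-\frac{\ell}{\ell^2-1}+O\Bigl(\frac1{\ell z}\Bigr).
\]
By Mertens's theorem we have $\prod_{\ell\le z}(1-\ell/(\ell^2-1))\sim B/\log z$.

The contribution of the primes $\ell\mid m$ tends to the probability that $\kappa_q-\nu\kappa_r\in(u-1)\Z_\ell$ for all these $\ell$. On a residue class modulo $m$, the conditions at different $\ell$ are independent, and $(b-\nu h)\kappa_1+c\kappa_2$ is uniformly distributed over a ball in $\Z_\ell$. So the part of the condition at $\ell$ with $v(u-1)=k$ has rational measure, and for large $k$ this measure is a constant times $\ell^{-2k}$. The constant is positive for the class of $(1,0,0)$. Hence the limit is rational and positive.
\end{proof}

We prove Theorem 3 with $c_X=\max_\nu c_\nu$. Let $N(x)$ be the number of divisors of $X$ up to $x$, and put $\LL=\log\log x$.

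Let $P(\nu,z)$ be the set of large primes $p>z$ for which $\sigma_p$ satisfies (5.1). By (3.2), these are the primes for which $\bar q\bar r^{-\nu}$ is a $\gcd(p-\eta_p,Q)$-th power in $T_p$. This set depends on $\nu$ only modulo $Q$. As $[L_z:\Q]\ll Q^3\ll e^{4z}$, it follows from (3.1) that, uniformly in $\nu$,
\[
\#\{p\in P(\nu,z):p\le y\}=\rho(\nu,z)\li(y)+O(y^{3/4})\qquad\text{for }y\ge y_0=e^{20z}. \tag{5.3}
\]

For the upper bound we take $z=\LL/\log^2\LL$. Every large prime factor $p>z$ of $x_n$ lies in $P(n,z)$. The number of integers up to $x$ composed of primes from a set $P$ is
\[
\ll\frac{x}{\log x}\exp\Bigl(\sum_{p\in P,\ p\le x}\frac1p\Bigr),
\]
uniformly in $P$ \cite[Theorem 01]{HT}. We apply this to the union of $P(\nu,z)$ and the set of primes up to $y_0$, and sum over $\nu\bmod Q$. By (5.3) and partial summation, we find
\[
N(x)\ll Q\,\frac{x}{\log x}\exp\Bigl(\max_\nu\rho(\nu,z)\,\LL+O(\log z)\Bigr).
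\]
As $\log Q=o(\LL/\log\LL)$ and $\log z\sim\log\LL$, Lemma 5.2 gives the required upper bound.

For the lower bound we take $z=\LL\log^4\LL$. We fix $\nu$ with $c_\nu=c_X$ and write $\rho=\rho(\nu,z)\sim c_XB/\log\LL$. With $n_\ell$ as in the proof of Lemma 3.4, let $P'$ be the set of $p\in P(\nu,z)$ satisfying
\[
i_p\mid Q,\qquad n_\ell\nmid p-\eta_p\ \text{ for all }\ell\le z,\qquad\sum_{\ell>z,\ \ell\mid p-\eta_p}\frac1\ell\le\frac{\log^2z}{z}. \tag{5.4}
\]

Let $y\ge y_0$. By Lemma 3.4, the first condition excludes $O(\li(y)\log z/z)$ primes up to $y$. The second excludes $O(\li(y)/\sqrt z)$ primes by the Brun--Titchmarsh inequality, since $\max(z,\ell^2)\le n_\ell\le z^2$ for $\ell\le z$. The sums in the third condition add up over $p\le y$ to $O(\li(y)/z+\sqrt y)$; here we use Brun--Titchmarsh for $\ell\le\sqrt y$ and the trivial bound for larger $\ell$. So the third condition excludes $O(\li(y)/\log^2z)$ primes. Thus $P'$ has $(1+o(1))\rho\li(y)$ elements up to $y$, uniformly for $y\ge y_0$.

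Let $p\in P'$. As $i_p$ divides $\gcd(p-\eta_p,Q)$, we have $\bar q=\bar r^{\,\nu_p}$ for some integer $\nu_p$. By the second condition in (5.4), the order of $\bar q\bar r^{-\nu}$ has no prime factor up to $z$. So $\nu_p\equiv\nu$ modulo every power of a prime $\ell\le z$ that divides the order of $\bar r$.

Call a tuple of primes from $P'$ exceeding $y_0$ \emph{compatible} if no prime $\ell>z$ divides $p-\eta_p$ for two of its entries. The entries are then distinct, since each $p-\eta_p$ exceeds $Q$ and so has a prime factor $\ell>z$. By the Chinese remainder theorem, the equations $\bar r^n=\bar r^{\,\nu_p}$ for these primes have a common solution $n\ge0$. The product of a compatible tuple therefore divides $X$.

Put $k=\lfloor\rho\LL\rfloor$ and $Y=x^{1/(4k)}$. We choose a compatible tuple $(p_1,\dots,p_k)$ in $(y_0,Y]$ one prime at a time. At each stage, the last condition in (5.4) shows that the primes $\ell>z$ dividing some earlier $p_i-\eta_{p_i}$ satisfy
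\[
\sum\frac1\ell\le\frac{k\log^2z}{z}\ll\frac1{\log^3\LL}=o(\rho). \tag{5.5}
\]
By Brun--Titchmarsh, the sum of $1/p$ over the primes $p\le x$ with $p\equiv\pm1\bmod\ell$ is $O(\LL/\ell)$. The sum of $1/p$ over $P'\cap(y_0,Y]$ is $(1+o(1))\rho\LL$. So the sum of $1/p$ over the possible next primes is still $(1+o(1))\rho\LL$.

Finally we add one prime from the interval $(\sqrt x,y]$, where $y=x/(p_1\cdots p_k)\ge x^{3/4}$. The primes $\ell$ in (5.5) are less than $\sqrt y$, so by Brun--Titchmarsh there are $(1+o(1))\rho\li(y)$ compatible choices. Each product arises at most $k!$ times. By Stirling's formula we obtain
\[
N(x)\gg\frac{\rho x}{\log x}\cdot\frac{((1+o(1))\rho\LL)^k}{k!}=\frac{x}{\log x}\exp\bigl((1+o(1))\rho\LL\bigr),
\]
which is the required lower bound.

\section{The Fibonacci recurrence}

\noindent
We now treat the recurrence $x_{n+1}=x_n+x_{n-1}$ with arbitrary initial values, not both zero. With $\varepsilon=(1+\sqrt5)/2$ we have $r=\varepsilon/\tilde\varepsilon=-\varepsilon^2$ and $w=2$. The units of norm 1 in $\Z[\varepsilon]$ are the elements $\pm r^n$, so we can take $\gamma_1=r$ in (4.1).

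Multiplying $q$ by a power of $r$ does not affect our problem, so we may assume $q=\pm\gamma_2^c$, with the plus sign if $c$ is odd. For $c=0$ we are in the case of the Fibonacci or the Lucas numbers, with densities 1 and $2/3$ by \cite{La}. We assume $c\ge1$ from now on.

Write $\gamma_2=\pi/\tilde\pi$ with $\pi\in\Z[\varepsilon]$. After multiplying $\gamma_2$ by $r$ if necessary, we may assume that $\pi$ has positive norm. Let $d$ be the squarefree part of this norm, and $d'$ that of $5d$. As $\gamma_2+2+\gamma_2^{-1}=(\pi+\tilde\pi)^2/(\pi\tilde\pi)$, the character $\psi_2$ belongs to $\Q(\sqrt d)$. In the same way, $\psi_1$ belongs to $\Q(\sqrt{-1})$.

The inert primes $2$, $3$ and $7$ do not divide $d$. Moreover $d\ne1,5$, since neither $\gamma_2$ nor $-r\gamma_2$ is a square in $T$. So $d$ and $d'$ are odd and have a prime factor $\ell\ge11$.

When we add the formulas (4.4) for $\omega=\pm1$, only the four terms with $a_0=a_1$ survive. For $(a_1,a_2)=(0,0),(1,0),(0,1),(1,1)$, the character $\psi_a$ belongs to $\Q$, $\Q(\sqrt{-5})$, $\Q(\sqrt d)$ and $\Q(\sqrt{-d'})$, respectively. We write $J_{a_1a_2}$ for the corresponding factor $I_2(a)$. For odd $\ell$ we have $f_\ell=\ell^{1-2v(c)}/(\ell^3-1)$, and for odd $n$ we put $E(n)=\prod_{\ell\mid n}\frac{-f_\ell}{1-f_\ell}$.

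\begin{claim}{6.1. Proposition}
Let $2^e$ be the largest power of $2$ dividing $c$, and put $\lambda=4^{-e}$. Then
\[
\delta(X)=\bigl(J_{00}+E(5)J_{10}+E(d)J_{01}+E(d')J_{11}\bigr)\prod_{\ell>2}(1-f_\ell),
\]
with the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
&J_{00}&J_{10}&J_{01}&J_{11}\\ \hline
e=0,\ d\equiv1\bmod4&5/7&-1/28&3/14&-1/28\\
e=0,\ d\equiv3\bmod4&5/7&-1/28&-1/28&3/14\\
e>0,\ q=\gamma_2^c&1-2\lambda/7&-2\lambda/7&3\lambda/14&3\lambda/14\\
e>0,\ q=-\gamma_2^c&2/3+\lambda/21&1/6+\lambda/21&-\lambda/28&-\lambda/28
\end{array}
\]
\end{claim}

\begin{proof}
By Theorem 4.3, only the table needs proof. The restriction of $\psi_a$ to $\Z_2^*$ is either trivial or the character $\chi_4$ of conductor 4. It is $\chi_4$ for $J_{10}$, for $J_{01}$ if $d\equiv3\bmod4$, and for $J_{11}$ if $d\equiv1\bmod4$. The integral over all of $\Z_2^*\times\Z_2^2$ is 1 in the case of $J_{00}$ and 0 in the other cases. So it suffices to integrate over the complement of $W_2$.

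For $q=\gamma_2^c$, this complement is the disjoint union over $n\ge0$ of the sets
\[
C_n=\{v(\kappa_2)=n,\quad 2^{n+e+1}\mid u-1,\quad 2^{n+e+1}\mid\kappa_1\},
\]
which have measure $8^{-n}\lambda/4$. The $C_n$ with $n\ge1$ have total measure $\lambda/28$, and all integrands equal 1 on them. On $C_0$ we have $(-1)^{\kappa_1}=1$ and $(-1)^{\kappa_2}=-1$. There $\chi_4(u)$ has mean 0 if $e=0$, and equals 1 if $e>0$. This gives the first three rows.

For $q=-\gamma_2^c$, the complement consists of two parts. The first is the union of the sets $\{v(u-1)=k,\ 2^k\mid\kappa_1\}$ for $1\le k\le e$. These have measure $4^{-k}$. On each of them $(-1)^{\kappa_2}$ has mean 0, and $\chi_4(u)=-1$ exactly if $k=1$. The second part is the image of $\bigcup_nC_n$ under $\kappa_2\mapsto\kappa_2-(u-1)/(2c)$. This map changes the parity of $\kappa_2$ on half of $C_0$, and nowhere on the other $C_n$. This gives the last row.
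\end{proof}

We can now finish the proof of Theorem 2. We have $\delta(X)=\Theta\cdot\prod_{\ell\ne2,5}(1-f_\ell)$ with
\[
\Theta=(1-f_5)\bigl(J_{00}+E(d)J_{01}+E(d')J_{11}\bigr)-f_5J_{10}.
\]
The product over $\ell\ne2,5$ is at least $\frac75\cdot\frac{124}{119}\cdot S$, and $f_5\le5/124$. The numbers $|E(d)|$ and $|E(d')|$ are at most $11/1319<1/100$. In the first three rows of the table we therefore have $\Theta\ge\frac{119}{124}(\frac57-\frac3{700})>\frac23$. In the last row we have
\[
\Theta=\frac23-\frac{5f_5}{6}+\lambda\Bigl(\frac{1-2f_5}{21}-\frac{(1-f_5)(E(d)+E(d'))}{28}\Bigr)>\frac23-\frac{25}{744}=\frac{157}{248}.
\]
In all cases we find
\[
\delta(X)>\frac{157}{248}\cdot\frac75\cdot\frac{124}{119}\cdot S=\frac{157}{170}\cdot S.
\]
Now let $\pi\in\Z[\varepsilon]$ have norm 11, and put $x_n=\tilde\pi^c\varepsilon^n+\pi^c\tilde\varepsilon^n$ with $c=2^e$. For $e>0$ these sequences belong to the last row, with $f_\ell=\ell/(\ell^3-1)$ for all odd $\ell$. Their densities tend to $\frac{157}{170}S$ as $e\to\infty$, so the bound is best possible.

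\medskip
The Lagarias sequence has $c=1$ and $d=11$. The second row of the table gives
\[
\delta(X)=\Bigl(1+\frac1{20}\cdot\frac5{119}+\frac1{20}\cdot\frac{11}{1319}+\frac3{10}\cdot\frac{5}{119}\cdot\frac{11}{1319}\Bigr)S=\frac{1573727}{1569610}\cdot S,
\]
in agreement with \cite{MS}.

It remains to compute $c_X$ for this sequence. Condition (5.1) now concerns $\kappa_2-\nu\kappa_1$, and it is invariant under $(\kappa_1,\kappa_2)\mapsto(\kappa_1+1,\kappa_2+\nu)$. Of the four terms in the density function of $(u,\kappa_1,\kappa_2)$, only those with $(a_1,a_2)=(0,0)$ and $(a_1,a_2)\equiv(\nu,1)\bmod2$ therefore contribute. The condition forces $\nu\kappa_1+\kappa_2$ to be even, so we have
\[
c_\nu=1+\prod_\ell\frac{\int_{\Z_\ell^*}\psi(u)\,|u-1|_\ell\,du}{\int_{\Z_\ell^*}|u-1|_\ell\,du}.
\]
Here $\psi$ belongs to $\Q(\sqrt{11})$ for even $\nu$ and to $\Q(\sqrt{-55})$ for odd $\nu$. The factor at $\ell$ is 1 if $\psi$ is unramified at $\ell$. It is $-\ell/(\ell^2-\ell-1)$ at an odd ramified prime, and it is $-1/2$ at $\ell=2$ if $\psi$ restricts to $\chi_4$. The two values of $c_\nu$ are thus $1+\frac12\cdot\frac{11}{109}$ and $1+\frac5{19}\cdot\frac{11}{109}$. The larger one is the value $c_X=229/218$ stated in Theorem 3.

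\begin{thebibliography}{99}

\bibitem{EPS} P. Erd\H os, C. Pomerance and E. Schmutz, \emph{Carmichael's lambda function}, Acta Arith. \textbf{58} (1991), 363--385.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem{Ha} H. Hasse, \emph{\"Uber die Dichte der Primzahlen $p$, f\"ur die eine vorgegebene ganzrationale Zahl $a\ne0$ von gerader bzw.\ ungerader Ordnung mod.\ $p$ ist}, Math. Ann. \textbf{166} (1966), 19--23.

\bibitem{Ho} C. Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. \textbf{225} (1967), 209--220.

\bibitem{Ja} O. J\"arviniemi, \emph{Positive lower density for prime divisors of generic linear recurrences}, Math. Proc. Cambridge Philos. Soc. (2023); arXiv:2102.04042.

\bibitem{JP} O. J\"arviniemi and A. Perucca, \emph{Unified treatment of Artin-type problems}, Res. Number Theory \textbf{9} (2023).

\bibitem{KP} P. Kurlberg and C. Pomerance, \emph{On a problem of Arnold: the average multiplicative order of a given integer}, Algebra Number Theory \textbf{7} (2013), 981--999.

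\bibitem{La} J. C. Lagarias, \emph{The set of primes dividing the Lucas numbers has density $2/3$}, Pacific J. Math. \textbf{118} (1985), 449--461; errata, ibid. \textbf{162} (1994).

\bibitem{Le} H. W. Lenstra, Jr., \emph{On Artin's conjecture and Euclid's algorithm in global fields}, Invent. Math. \textbf{42} (1977), 201--224.

\bibitem{LMS} H. W. Lenstra, Jr., P. Moree and P. Stevenhagen, \emph{Character sums for primitive root densities}, Math. Proc. Cambridge Philos. Soc. \textbf{157} (2014), 489--511.

\bibitem{Liu} B. Liu, \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, preprint, arXiv:2612.28560.

\bibitem{MS2} P. Moree and P. Stevenhagen, \emph{A two-variable Artin conjecture}, J. Number Theory \textbf{85} (2000), 291--304.

\bibitem{MS} P. Moree and P. Stevenhagen, \emph{Prime divisors of the Lagarias sequence}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 241--251.

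\bibitem{OA} OpenAI, \emph{The extended Riemann hypothesis for Dedekind zeta functions}, preprint, December 2026, github.com/openai/math.

\bibitem{PS} A. Perucca and P. Sgobba, \emph{Kummer theory for number fields and the reductions of algebraic numbers}, Int. J. Number Theory \textbf{15} (2019), 1617--1633.

\bibitem{Po} G. P\'olya, \emph{Arithmetische Eigenschaften der Reihenentwicklungen rationaler Funktionen}, J. Reine Angew. Math. \textbf{151} (1921), 1--31.

\bibitem{Ro1} H. Roskam, \emph{A quadratic analogue of Artin's conjecture on primitive roots}, J. Number Theory \textbf{81} (2000), 93--109.

\bibitem{Ro2} H. Roskam, \emph{Prime divisors of linear recurrences and Artin's primitive root conjecture for number fields}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 303--314.

\bibitem{Sc} A. Schinzel, \emph{Abelian binomials, power residues and exponential congruences}, Acta Arith. \textbf{32} (1977), 245--274.

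\bibitem{Se} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem{St} P. J. Stephens, \emph{Prime divisors of second-order linear recurrences.~I}, J. Number Theory \textbf{8} (1976), 313--332.

\end{thebibliography}

\end{document}
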